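\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\dot\Delta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof of the high Mach number limit]
{A short proof of uniform scattering and the high Mach number limit
for the 3D ionic Euler--Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song recently showed that small irrotational solutions of the 3D ionic
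Euler--Poisson equations are global and scatter, uniformly in the pressure
parameter $\eps\in[0,1]$, and that their profiles converge to the pressureless
profile as $\eps\to0$. We give a short proof of these results, under the same
hypotheses and with the same decay rate.

The normal form is written as an integral of time translates of the quadratic
term. It is then estimated by the linear decay and the inequalities of H\"older
and Bernstein. The resonance function is never differentiated, and neither a
bilinear multiplier theorem nor a weighted norm is needed. One argument covers
both $\eps=0$ and $\eps>0$.
\end{abstract}

\maketitle

\section{Introduction}

When the electrons of a plasma are in thermal equilibrium, the ions can be
described as a compressible fluid driven by its own electric field. The density
$n$, the velocity $u$ and the potential $\phi$ then satisfy, on
$\R^+\times\R^3$,
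\begin{equation}\label{IEP}\tag{iEP}
\left\{\begin{aligned}
&\partial_tn+\dv(nu)=0,\\
&n(\partial_tu+u\cdot\nabla u)=-\eps\nabla P(n)-n\nabla\phi,\\
&\Delta\phi=\bar ne^\phi-n .
\end{aligned}\right.
\end{equation}
Here $\eps\ge0$ is the inverse square of the Mach number, and $\eps=0$
corresponds to cold ions. The pressure $P$ is smooth near $\bar n>0$ and
$P'(\bar n)>0$, which includes every $\gamma$ law. We study irrotational
perturbations of the equilibrium $(\bar n,0)$:
\begin{equation}\label{data}
(n,u)|_{t=0}=(n_0,u_0),\qquad \curl u_0=0 .
\end{equation}

Dividing $n$ by $\bar n$ and multiplying $(t,x)$ by $\sqrt{\bar n}$, we may
assume that
\[
\bar n=1,\qquad P'(1)=1,
\]
at the price of replacing $\eps$ by $\eps P'(\bar n)$. We therefore allow
$0\le\eps\le\eps_*$, where $\eps_*\ge1$ is arbitrary and fixed.

\subsection{Literature review}
Global smooth irrotational flows were first constructed by Guo \cite{G} for the
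electron model, whose linearization is a Klein--Gordon equation, by means of
Shatah's normal forms \cite{Sh}. For ions the dispersion relation is close to
that of the wave equation at low frequencies, and the normal form is singular.
Guo and Pausader \cite{GP} solved this problem for $\eps=1$. They obtained the
linear decay rate $t^{-4/3}$, and they compensated the singularity by the
derivative in front of the nonlinearity and an $\dot H^{-1}$ bound. The
remaining multiplier is shown to have almost $5/4$ derivatives in $L^2$, so
that a bilinear estimate of Gustafson, Nakanishi and Tsai \cite{GNT} applies.

For cold ions, the local theory is due to Lannes, Linares and Saut \cite{LLS},
who also derived energy estimates that are uniform as the pressure vanishes.
Global solutions were found independently by Song \cite{Song} and by
Ertzbischoff, Jurja and Widmayer \cite{EJW}. The proof in \cite{EJW} concerns
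$\eps=0$. It propagates a weighted norm localized in space and frequency, using
finite speed of propagation and bounds for the normal form multiplier. Song
treats all $\eps\in[0,1]$ and the limit $\eps\to0$. That proof follows
\cite{GP}, and its central step is a uniform Sobolev estimate for the singular
multiplier, obtained by decomposing in the frequencies and in the angle between
them.

The purpose of the present paper is to prove Song's theorems without any
regularity estimate for this multiplier.

\subsection{Main results}
Write $\jb r=(1+r^2)^{1/2}$ and $\Lambda=|\nabla|$, and let $\ell'$ be the
exponent conjugate to $\ell$. The functions
\[
U_\eps(r)=\big(\eps+\jb r^{-2}\big)^{1/2},\qquad H_\eps(r)=rU_\eps(r)
\]
are identified with the Fourier multipliers $U_\eps(\Lambda)$ and
$H_\eps(\Lambda)$. To a solution we associate
\begin{equation}\label{unknowns}
a=n-1,\qquad v=U_\eps^{-1}u,\qquad z=a-i\Lambda^{-1}\dv v,\qquad
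f=e^{itH_\eps}z,
\end{equation}
and we call $f$ its profile. A superscript $\eps$ is added when different
values of the parameter are compared. We begin with the pressureless system.

\begin{thm}\label{thm1}
Let $\eps=0$, $0<\delta<\frac12$, $p=\frac6{1-2\delta}$ and
$s\ge2+\frac{20}\delta$. If
\[
\X_0^0:=\|(a_0,v_0)\|_{H^s\cap W^{10,p'}}
\]
is small enough, then \eqref{IEP}, \eqref{data} has a unique global solution
with $(a,v)\in C(\R^+;H^s)$, and
\begin{equation}\label{bound}
\sup_{t\ge0}\Big(\|(a,v)(t)\|_{\dot H^{-1}\cap H^s}
+\jb t^{1+\delta}\|(a,v)(t)\|_{W^{1,\infty}}\Big)\le C\X_0^\eps .
\end{equation}
The solution scatters: $f(t)$ converges in $\dot H^{-1}\cap H^s$ as
$t\to\infty$.
\end{thm}

For $\eps>0$, the function $H_\eps$ has an inflection point at
\[
r_\eps=\big(1+\sqrt{4+3/\eps}\,\big)^{1/2}\sim\eps^{-1/4}.
\]
Fix $c_0>0$ and $\varphi\in C_c^\infty(\R)$ equal to $1$ near $0$, and set
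$\varphi_\eps=\varphi\big((\Lambda-r_\eps)/(c_0\eps^{-1/4})\big)$.

\begin{thm}\label{thm2}
Let $0<\eps\le\eps_*$, $0<\delta<\frac13$, $p=\frac6{1-2\delta}$,
$q=\frac8{1-3\delta}$ and $s\ge2+\frac{20}\delta$. If
\[
\X_0^\eps:=\|(a_0,v_0)\|_{H^s\cap W^{10,p'}}
+\eps^{1/2}\|\varphi_\eps(a_0,v_0)\|_{W^{10,q'}}
\]
is small enough, then all the conclusions of Theorem \ref{thm1} hold. Neither
the smallness threshold nor the constant $C$ depends on $\eps$.
\end{thm}

The third result is the high Mach number limit.

\begin{thm}\label{thm3}
Let $(n^0,u^0)$ and $(n^\eps,u^\eps)$ be solutions given by Theorems
\ref{thm1} and \ref{thm2}, with the same $\delta$ and $s$. Then
\begin{equation}\label{rate}
\sup_{t\ge0}\|f^\eps(t)-f^0(t)\|_{L^2}\le
C\Big(\|n_0^\eps-n_0^0\|_{L^2}+\|u_0^\eps-u_0^0\|_{H^1}
+\eps^{\frac\delta{1+\delta}}\Big).
\end{equation}
If $\|(n_0^\eps-n_0^0,u_0^\eps-u_0^0)\|_{L^2}\to0$ as $\eps\to0$, then
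$f^\eps\to f^0$ in $L^\infty(\R^+;H^N)$ for every $N<s$. In addition,
$e^{itH_\eps}(a^\eps,v^\eps)\to e^{itH_0}(a^0,v^0)$ componentwise in $H^N$,
uniformly on bounded time intervals.
\end{thm}

\begin{rem}
We compare these statements with Theorems 1.1--1.3 of \cite{Song}.
\begin{itemize}
\item Irrotationality and our choice of units enter \cite{Song} through the
reformulation in its Section 2.1.
\item In \cite{Song}, $\delta$ is small, $s$ is sufficiently large, and the
last term of $\X_0^\eps$ has the weight $\eps^\alpha$ with $\alpha>0$ small.
This case is covered, since $\eps^{1/2}\lesssim\eps^\alpha$ for
$\alpha\le\frac12$.
\item Smallness in $\dot H^{-1}$ is also assumed there. It follows from the
other hypotheses by Bernstein's inequality.
\end{itemize}
\end{rem}

\subsection{Sketch of proof}
As in \cite{GP,Song}, an energy estimate is closed by an integrable decay rate.
The simplification lies in the proof of the decay, and has three parts.

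(1) \emph{The normal form as a time integral.} A dyadic piece $Q_t$ of the
quadratic term in the equation for $f$ oscillates like $e^{it\Omega}$, with
$|\Omega|\ge\omega>0$. There is a fixed, rapidly decreasing function $k$ such
that
\[
B_t=\int_\R k(\omega\sigma)\,Q_{t-\sigma}\,d\sigma
\]
satisfies $\partial_tB_t=Q_t$. Up to linear multipliers, $Q_{t-\sigma}$ is a
pointwise product of two free waves, so H\"older's inequality applies to it.

(2) \emph{A norm that sees all times.} The formula for $B_t$ evaluates the free
evolution of $f(t)$ at times other than $t$. We therefore propagate
$\sup_{\tau\in\R}\jb\tau^{1+\delta}\|e^{-i\tau H}f(t)\|_{L^\infty}$, rather
than the value at $\tau=t$ alone.

(3) \emph{The exact low frequency gain.} For output frequency $\lambda$ and
small input frequencies $\mu,\nu$, one has $\omega\sim\lambda\mu\nu$, and the
time translations cost at most $\omega^{-1-\delta}$. The $L^{p'}$ hypothesis
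gives $\|f_\nu\|_{L^2}\lesssim\nu^{1+\delta}$ initially, and this bound
persists. It cancels the loss in $\mu$ and $\nu$. The loss in $\lambda$ is
absorbed by the derivative in the nonlinearity and by the linear estimate.

Several ingredients are borrowed. The unknown $z$, the use of a negative order
norm together with the derivative structure, and the use of van der Corput's
lemma at the inflection point come from \cite{GP}. Lower bounds for $\Omega$
appear in \cite{GP,Song,EJW}. The formula in (1) is the classical device behind
Bohr's inequality for functions with a spectral gap \cite{Bohr}. Its closest
relative in dispersive equations is the treatment of cutoffs in the phase by
Fourier inversion, due to Deng, Ionescu and Pausader \cite[Section 3]{DIP}.
Norms defined through the decay of the free evolution were used by Cazenave and
Weissler \cite{CW}. To obtain scattering in $H^s$ itself, we take the supremum
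in time inside the dyadic sum, following Chemin and Lerner \cite{CL}.

Section 2 contains the reformulation and the linear and bilinear estimates.
Theorems \ref{thm1} and \ref{thm2} are proved together in Section 3, and
Theorem \ref{thm3} in Section 4. The Appendix collects the standard tools.

\section{Preliminary}

We drop the index $\eps$ from $U$ and $H$, and put
\[
\beta=1+\delta<\tfrac32,\qquad m=\lfloor s\rfloor-1\ge\tfrac{20}\delta,\qquad
J=(1-\Delta)^{-1}.
\]
\emph{When $\eps=0$ we set $q=p$}, so that $p\le q<\infty$ in all cases.
Constants may depend on $\delta,s,P,\eps_*,\varphi,c_0$, but never on $\eps$.
We write $\|\cdot\|_\ell$ for the $L^\ell$ norm. The letters $\lambda,\mu,\nu$
range over $2^\Z$, and $g_\lambda=\dd_\lambda g$ is the Littlewood--Paley piece
of $g$ with frequencies in $\lambda/2\le|\xi|\le2\lambda$. Finally, $g^+=g$ and
$g^-=\bar g$.

A multiplier $M$ is said to have \emph{size $A(\lambda)$} if
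$|\partial^\alpha M(\xi)|\lesssim_\alpha A(\lambda)\lambda^{-|\alpha|}$ for
$|\xi|\sim\lambda$. In that case
$\|Mg_\lambda\|_\ell\lesssim A(\lambda)\|g_\lambda\|_\ell$ for
$1\le\ell\le\infty$. The function $U$ is decreasing, and
\begin{equation}\label{H1}
\jb r^{-1}\le U\lesssim1,\qquad
H'=\frac{\eps+\jb r^{-4}}{U}\ge\jb r^{-2}U\ge\jb r^{-3}.
\end{equation}
The positive functions $F$ with $|(r\partial_r)^jF|\lesssim_jF$ for all $j$
form a class that is stable under sums, products and real powers. Hence
$U^{\pm1}$ and $1/H'$ belong to it, uniformly in $\eps$. In particular,
$U^{\pm1}$ has size $U(\lambda)^{\pm1}$.

\subsection{Reformulation of (iEP)}
Set
\[
h(a)=\int_0^a\frac{P'(1+y)}{1+y}\,dy=a+O(a^2),\qquad E(\phi)=e^\phi-1-\phi .
\]
The Poisson equation reads $\phi=J(a-E(\phi))$. For $a$ small in $H^s$, the
contraction principle gives a small solution in $H^s$. It is the only solution
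in $H^2$, because the exponential is increasing. Since $J$ has an integrable
kernel, absorbing the quadratic term gives
\begin{equation}\label{phi}
\|\phi\|_{H^s}\lesssim\|a\|_{H^s},\qquad
\|\phi\|_\infty\lesssim\|a\|_\infty,\qquad
\|\phi(a_1)-\phi(a_2)\|_2\lesssim\|a_1-a_2\|_2 .
\end{equation}
The other two equations become
\begin{equation}\label{au}
\partial_ta+\dv u=-\dv(au),\qquad
\partial_tu+u\cdot\nabla u+\nabla\big(\eps h(a)+Ja-JE(\phi)\big)=0 .
\end{equation}
The vorticity solves a linear homogeneous transport equation, so it remains
zero. Thus $u\cdot\nabla u=\frac12\nabla|u|^2$, and the unknowns
\eqref{unknowns} satisfy $a=\operatorname{Re}z$ and
$v=\nabla\Lambda^{-1}\operatorname{Im}z$. Using $U^2=\eps+J$, we find
$\partial_tz+iHz=\N$, that is,
\begin{equation}\label{profile}
\partial_tf=e^{itH}\N,\qquad
\N=-\dv(au)-i\Lambda U^{-1}\Big(\tfrac12|u|^2+\eps(h(a)-a)-JE(\phi)\Big).
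\end{equation}

Let $\N_2$ be obtained from $\N$ by replacing $h(a)-a$ with
$\frac12h''(0)a^2$ and $E(\phi)$ with $\frac12(Ja)^2$, and let $\N_3=\N-\N_2$.
Then $\N_2$ is a finite sum of terms
\begin{equation}\label{N2}
M_0\big(M_1z^\pm\cdot M_2z^\pm\big),\qquad
M_0\text{ of size }\lambda\jb\lambda,\quad M_1,M_2\text{ of size }1,
\end{equation}
where the two signs are independent.

\begin{lem}\label{nonlin}
Suppose that $X=\|z\|_{H^s}$ is small, and let $Y=\|(a,u)\|_\infty$. Then
$\|h(a)-a\|_{H^s}+\|E(\phi)\|_{H^s}\lesssim XY$, and
\[
\|\dd_\lambda\N\|_2\lesssim\lambda\jb\lambda^{-m}XY,\qquad
\|\dd_\lambda\N\|_1\lesssim\lambda\jb\lambda^{-m}X^2,\qquad
\|\dd_\lambda\N_3\|_1\lesssim\lambda\jb\lambda^{-m}X^2Y .
\]
\end{lem}

\begin{proof}
Call $g$ a \emph{factor} if $\|g\|_{H^s}\lesssim X$ and
$\|g\|_\infty\lesssim Y$. By \eqref{phi} and \eqref{moser}, the functions
$a,u_j,\phi,Ja$ are factors, and so are smooth functions of them that vanish at
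$0$. By \eqref{product}, a product of two factors is $O(XY)$ in $H^s$ and
$O(X^2)$ in $W^{m+1,1}$. This applies to $au_j$, $u_j^2$, $h(a)-a$ and
$E(\phi)$, and gives every assertion but the last. For the last, note that each
of
\[
h(a)-a-\tfrac12h''(0)a^2,\qquad E(\phi)-\tfrac12\phi^2,\qquad
\phi^2-(Ja)^2=-(\phi+Ja)\,JE(\phi)
\]
is a factor times a function that is $O(XY)$ in $H^s$. Each is therefore
$O(X^2Y)$ in $W^{m+1,1}$.
\end{proof}

\subsection{Dispersive estimates}
Decay will be measured by
\[
[g]=\sup_{\tau\in\R}\jb\tau^\beta\|e^{-i\tau H}g\|_\infty,\qquad
\|g\|_Z=\sum_\lambda\jb\lambda\,[g_\lambda].
\]
We first record the behaviour of $H''$. Differentiating \eqref{H1} gives
$H''=VW$, where
\[
V=r\jb r^{-5}\big(1+\eps\jb r^2\big)^{-3/2},\qquad W=\eps(r^4-2r^2-3)-3 .
\]
For $\eps>0$ we have $W=\eps(r^2-r_\eps^2)(r^2+r_\eps^2-2)$, with
$r_\eps^2>3$ and $\eps r_\eps^4\sim1$. Let $0<c_1\le\frac18$. If
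$|r/r_\eps-1|\le2c_1$, then
\[
V\sim r_\eps^{-4},\qquad |V'|\lesssim r_\eps^{-5},\qquad |W|\lesssim c_1,\qquad
W'=4\eps r(r^2-1)\sim r_\eps^{-1},
\]
with constants independent of $c_1$. If $|r/r_\eps-1|\ge c_1$, then
$|W|\gtrsim c_1(1+\eps r^4)\gtrsim c_1(1+\eps\jb r^2)^{3/2}$. Fixing $c_1$
small, we obtain
\begin{equation}\label{H2}
\begin{aligned}
|H''(r)|&\gtrsim r\jb r^{-5}&&\text{if }\eps=0\text{ or }|r/r_\eps-1|\ge c_1,\\
H'''(r)&\gtrsim r^{-5}&&\text{if }\eps>0\text{ and }|r/r_\eps-1|\le2c_1 .
\end{aligned}
\end{equation}
Choose $\theta\in C_c^\infty(1-2c_1,1+2c_1)$ equal to $1$ on $[1-c_1,1+c_1]$.
Put $\Pi=\theta(\Lambda/r_\eps)$ for $\eps>0$, and $\Pi=0$ for $\eps=0$. We
take $c_1$ so small that $\Pi\varphi_\eps=\Pi$.

\begin{lem}\label{linear}
For $\ell\in\{1,q'\}$,
\[
[(1-\Pi)g_\lambda]\lesssim\lambda^{1/2}\jb\lambda^6\|g_\lambda\|_{p'},\qquad
[g_\lambda]\lesssim\lambda^{1/2}\jb\lambda^6\|g_\lambda\|_\ell .
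\]
\end{lem}

\begin{proof}
Let $d=\lambda^{1/2}\jb\lambda^6$, and let $\psi_0\in C_c^\infty(\frac14,4)$
equal $1$ on $[\frac12,2]$. Let $\psi_1(r)$ and $\psi_2(r)$ be the symbols of
$(1-\Pi)\psi_0(\Lambda/\lambda)$ and $\Pi\psi_0(\Lambda/\lambda)$. The kernel
of $e^{-itH}\psi_j(\Lambda)$ is
\[
K_j(t,x)=\frac1{2\pi^2}\int_0^\infty e^{-itH(r)}\,
\frac{\sin(r|x|)}{|x|}\,r\psi_j(r)\,dr .
\]
Clearly $\|K_j\|_2+\|K_j\|_\infty\lesssim\lambda^{3/2}+\lambda^3\lesssim d$.
With $A_j=r\psi_j/H'$, one integration by parts gives
\[
K_j=\frac1{2\pi^2it}\int_0^\infty e^{-itH(r)}
\Big(A_j\cos(r|x|)+rA_j'\int_0^1\cos(yr|x|)\,dy\Big)dr .
\]
By \eqref{H1}, the amplitudes $A_j$ and $rA_j'$ have supremum and total
variation $O(\lambda\jb\lambda^3)$. The cosines only add linear functions of
$r$ to the phase. Van der Corput's lemma \eqref{vdc} and \eqref{H2}, applied on
at most two intervals, therefore give
\begin{align*}
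\|K_1\|_\infty&\lesssim|t|^{-1}\lambda\jb\lambda^3
\big(|t|\lambda\jb\lambda^{-5}\big)^{-1/2}\lesssim d\,|t|^{-3/2},\\
\|K_2\|_\infty&\lesssim|t|^{-1}\lambda\jb\lambda^3
\big(|t|\lambda^{-5}\big)^{-1/3}\lesssim d\,|t|^{-4/3}.
\end{align*}
We have $\frac32(1-\frac2p)=\beta$. Also $\frac43(1-\frac2q)=\beta$ if
$\eps>0$, while $K_2=0$ if $\eps=0$. Interpolating with the $L^2$ bound, we see
that $K_1$ is $O(d\jb t^{-\beta})$ in $L^p\cap L^\infty$, and that $K_2$ is
$O(d\jb t^{-\beta})$ in $L^q\cap L^\infty$. Young's inequality completes the
proof.
\end{proof}

\subsection{Bilinear estimates}
Fix a term \eqref{N2} and dyadic numbers $\lambda,\mu,\nu$. For $t\in\R$,
define the real-bilinear operator
\[
Q_t(F,G)=e^{itH}\dd_\lambda M_0
\Big(M_1(e^{-itH}F_\mu)^\pm\cdot M_2(e^{-itH}G_\nu)^\pm\Big).
\]
Exchanging the two factors if necessary, and discarding the terms that vanish,
we always assume
\begin{equation}\label{range}
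\nu\le\mu,\qquad\lambda\le8\mu .
\end{equation}
In Fourier variables, $Q_t$ depends on $t$ only through the factor
$e^{it\Omega}$, where
\[
\Omega=H(|\xi|)\mp H(|\xi-\eta|)\mp H(|\eta|).
\]
The next lemma is all that we need to know about $\Omega$.

\begin{lem}\label{gap}
There is $c_2>0$ such that $\omega:=c_2\lambda\mu\nu\jb\mu^{-4}$ satisfies
$\omega\le\min(1,\nu)$, and $|\Omega|\ge\omega$ on the frequency support of
$Q_t$.
\end{lem}

\begin{proof}
Let $r_1\ge r_2\ge r_3$ be the numbers $|\xi|,|\xi-\eta|,|\eta|$ in decreasing
order, so that $r_1\le r_2+r_3\le2r_2$. The function $H=rU$ is increasing, and
$-U'=r\jb r^{-4}/U\gtrsim r\jb r^{-4}$. Hence, for every choice of signs,
\begin{align*}
|\Omega|&\ge H(r_2)+H(r_3)-H(r_1)\ge H(r_2)+H(r_3)-H(r_2+r_3)\\
&\ge r_2\big(U(r_2)-U(r_2+r_3)\big)\gtrsim r_2^2r_3\jb{r_2}^{-4}
\gtrsim\lambda\mu\nu\jb\mu^{-4}.
\end{align*}
The upper bound on $\omega$ follows from \eqref{range} if $c_2$ is small.
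\end{proof}

Choose a real Schwartz function $\rho$ on $\R$ with $\int\rho=1$ and
$\operatorname{supp}\hat\rho\subset[-1,1]$, and set
\begin{equation}\label{B}
k(\sigma)=\mathbf 1_{\{\sigma>0\}}-\int_{-\infty}^\sigma\rho,\qquad
B_t(F,G)=\int_\R k(\omega\sigma)\,Q_{t-\sigma}(F,G)\,d\sigma .
\end{equation}
The function $k$ is bounded and rapidly decreasing. Its derivative is the Dirac
mass minus $\rho$, so $\hat k(y)=1/(iy)$ for $|y|\ge1$. By Lemma \ref{gap},
\[
\int_\R k(\omega\sigma)e^{i(t-\sigma)\Omega}\,d\sigma
=\frac{e^{it\Omega}}{i\Omega}
\]
on the support of $Q_t$, and therefore $\partial_tB_t=Q_t$. For
$f\in C^1([0,T];L^2)$ and $0\le t_1\le T$, this gives the normal form identity
\begin{equation}\label{NF}
\int_0^{t_1}Q_t(f,f)\,dt=B_t(f,f)\Big|_{t=0}^{t=t_1}
-\int_0^{t_1}\big(B_t(\partial_tf,f)+B_t(f,\partial_tf)\big)\,dt,
\end{equation}
where $f$ stands for $f(t)$. In view of \eqref{B}, it is enough to have
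estimates for $Q_t$.

\begin{lem}\label{bilinear}
For all $t,\tau\in\R$,
\begin{gather}
\|e^{-i\tau H}Q_t(F,G)\|_\infty\lesssim
\lambda^{3/2}\jb\mu^7\min(1,\nu^{3/q})\,\jb{\tau-t}^{-\beta}
\|F_\mu\|_2\|G_\nu\|_2,\label{Q1}\\
[Q_t(F,G)]\lesssim\lambda^{3/2}\jb\mu^7\Big(\|F_\mu\|_2\|G_\nu\|_2
+\mu\min\big\{[F_\mu]\|G_\nu\|_2,\ \|F_\mu\|_2[G_\nu]\big\}\Big).\label{Q2}
\end{gather}
\end{lem}

\begin{proof}
Let $S=M_1(e^{-itH}F_\mu)^\pm\cdot M_2(e^{-itH}G_\nu)^\pm$. The flow is unitary
on $L^2$. H\"older's inequality, together with Bernstein's inequality for the
second factor, gives
\[
\|S\|_1\lesssim\|F_\mu\|_2\|G_\nu\|_2,\qquad
\|S\|_{q'}\lesssim\nu^{3/q}\|F_\mu\|_2\|G_\nu\|_2 .
\]
Lemma \ref{linear}, applied to $M_0S$, now yields \eqref{Q1}.

For \eqref{Q2}, we use \eqref{Q1} when $|t|\le|\tau|/2$. When $|t|>|\tau|/2$,
Bernstein's inequality gives
\[
\|e^{-i\tau H}Q_t(F,G)\|_\infty\lesssim\lambda^{5/2}\jb\lambda\|S\|_2
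\lesssim\lambda^{3/2}\mu\jb\mu\|S\|_2 .
\]
We then place either factor of $S$ in $L^\infty$ and the other in $L^2$, and
use $\jb t^{-\beta}\lesssim\jb\tau^{-\beta}$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $0\le\eps\le\eps_*$, and consider a solution with $(a,v)\in C([0,T];H^s)$.
Define
\[
\Y_T=\sup_{0\le t\le T}\big(\|f(t)\|_{H^s}+\|f(t)\|_Z\big),\qquad
\X=\X_0^\eps+\Y_T .
\]
Taking $\tau=t$ in the definition of the $Z$ norm, we have
\begin{equation}\label{decay}
\|(a,u,v)(t)\|_{W^{1,\infty}}\lesssim
\sum_\lambda\jb\lambda\|z_\lambda(t)\|_\infty\le\X\jb t^{-\beta}.
\end{equation}
Both theorems will follow from one a priori estimate.

\begin{prop}\label{boot}
If $\X$ is small enough, then $\Y_T\le C(\X_0^\eps+\X^2)$. The threshold and
the constant are independent of $\eps$ and $T$.
\end{prop}

The proposition is the combination of Lemmas \ref{high}, \ref{low} and
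\ref{Zest} below, in which $\X$ is assumed to be small.

\subsection{High order Sobolev estimates}

\begin{lem}\label{high}
We have
\[
\Big(\sum_\lambda\lambda^{2s}\sup_{0\le t\le T}\|f_\lambda(t)\|_2^2\Big)^{1/2}
\lesssim\X_0^\eps+\X^2 .
\]
\end{lem}

\begin{proof}
With $R=h(a)-a+E(\phi)$, the system \eqref{au} can be written as
\[
\partial_ta+u\cdot\nabla a+n\dv u=0,\qquad
\partial_tu+u\cdot\nabla u+U^2\big(h'(a)\nabla a\big)=\nabla JR .
\]
Apply $\dd_\lambda$ to the first equation and $U^{-1}\dd_\lambda$ to the
second. This gives
\[
(\partial_t+u\cdot\nabla)a_\lambda+n\dv u_\lambda=F,\qquad
(\partial_t+u\cdot\nabla)v_\lambda+U\big(h'(a)\nabla a_\lambda\big)=G,
\]
where
\begin{align*}
F&=-[\dd_\lambda,u]\cdot\nabla a-[\dd_\lambda,a]\dv u,\\
G&=-[U^{-1}\dd_\lambda,u]\cdot\nabla u-U[\dd_\lambda,h'(a)-1]\nabla a
+U^{-1}\nabla JR_\lambda .
\end{align*}
The operators $U$ and $U^{-1}\nabla J$ are bounded on $L^2$. Since $U$
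decreases and $rU$ increases, we also have
$U(\lambda)^{-1}\|u_\mu\|_2\lesssim\|v_\mu\|_2$ for $\mu\ge\lambda/4$. Lemma
\ref{comm} and \eqref{decay} therefore give
\[
\|F\|_2+\|G\|_2\lesssim\mathcal R_\lambda:=\X\jb t^{-\beta}
\sum_{\mu\ge\lambda/4}\big(\|z_\mu\|_2+\|\dd_\mu(h'(a)-1)\|_2\big)
+\|R_\lambda\|_2 .
\]
By Young's inequality for sequences, \eqref{moser} and Lemma \ref{nonlin},
\begin{equation}\label{Rl}
\Big(\sum_\lambda\lambda^{2s}\mathcal R_\lambda(t)^2\Big)^{1/2}
\lesssim\X^2\jb t^{-\beta}.
\end{equation}

Let $\kappa=h'(a)/n$ and
$\mathcal E_\lambda^2=\int(\kappa a_\lambda^2+|v_\lambda|^2)\,dx
\sim\|f_\lambda\|_2^2$. We test the two equations against $\kappa a_\lambda$
and $v_\lambda$. As $U$ is self-adjoint and $Uv_\lambda=u_\lambda$, the
principal terms add up to $\int h'(a)\dv(a_\lambda u_\lambda)\,dx$. Thus
\begin{multline*}
\frac d{dt}\mathcal E_\lambda^2=\int\Big(
\big(\partial_t\kappa+\dv(\kappa u)\big)a_\lambda^2+(\dv u)|v_\lambda|^2\\
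+2a_\lambda u_\lambda\cdot\nabla\big(h'(a)\big)
+2\kappa a_\lambda F+2v_\lambda\cdot G\Big)dx
\lesssim\mathcal E_\lambda\mathcal R_\lambda,
\end{multline*}
where $\partial_t\kappa$ is bounded by means of the continuity equation and
\eqref{decay}. It follows that
$\sup_t\mathcal E_\lambda\le\mathcal E_\lambda(0)
+C\int_0^T\mathcal R_\lambda\,dt$. We conclude by Minkowski's inequality and
\eqref{Rl}.
\end{proof}

\subsection{Negative order estimates}
Set
\[
c(\lambda)=\lambda^\beta\jb\lambda^{-m},\qquad
\Gamma(\lambda,t)=\min\big(\lambda^{3/2},\jb t^{-\beta}\big).
\]
Then
\begin{equation}\label{Gamma}
\int_\R\Gamma(\lambda,t)\,dt\lesssim\lambda^\delta .
\end{equation}
This is clear for $\lambda\ge1$. For $\lambda<1$, splitting the integral at
$|t|=\lambda^{-3/(2\beta)}$ gives the bound
$\lambda^{3\delta/(2\beta)}\le\lambda^\delta$.

\begin{lem}\label{low}
For $0\le t\le T$,
\[
\|\partial_tf_\lambda(t)\|_2\lesssim
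\X^2\lambda\jb\lambda^{-m}\Gamma(\lambda,t),\qquad
\|f_\lambda(t)\|_2\lesssim(\X_0^\eps+\X^2)\,c(\lambda).
\]
\end{lem}

\begin{proof}
The first estimate follows from the $L^2$ and $L^1$ bounds of Lemma
\ref{nonlin}, together with \eqref{decay} and Bernstein's inequality. Since
$3(\frac1{p'}-\frac12)=\beta$, we have
$\|f_\lambda(0)\|_2\lesssim\X_0^\eps c(\lambda)$, using the $L^{p'}$ norm for
$\lambda\le1$ and the $H^s$ norm for $\lambda>1$. Now integrate the first
estimate in time and use \eqref{Gamma}.
\end{proof}

\subsection{Dispersive estimates}

\begin{lem}\label{Zest}
For $0\le t_1\le T$, we have $\|f(t_1)\|_Z\lesssim\X_0^\eps+\X^2$.
\end{lem}

\begin{proof}
We estimate each term of
$f(t_1)=z_0+\int_0^{t_1}e^{itH}(\N_2+\N_3)\,dt$, where $z_0=z(0)$.

\subsubsection{Linear estimates}
For $\eps>0$, the function $\dd_\lambda\Pi z_0=\dd_\lambda\Pi\varphi_\eps z_0$
vanishes unless $\lambda^2\sim\eps^{-1/2}$. Its $L^{q'}$ norm is therefore
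$O(\jb\lambda^{-8}\X_0^\eps)$. In all cases
$\|\dd_\lambda z_0\|_{p'}\lesssim\jb\lambda^{-10}\X_0^\eps$. Applying Lemma
\ref{linear} to $(1-\Pi)z_0$ and to $\Pi z_0$, we get
\begin{equation}\label{Z0}
\|z_0\|_Z\lesssim\X_0^\eps\sum_\lambda\lambda^{1/2}\jb\lambda^{-1}
\lesssim\X_0^\eps .
\end{equation}

\subsubsection{Higher order estimates}
By Lemma \ref{linear} with $\ell=1$ and Lemma \ref{nonlin},
\[
\Big\|e^{-i\tau H}\int_0^{t_1}e^{itH}\dd_\lambda\N_3\,dt\Big\|_\infty
\lesssim\X^3\lambda^{3/2}\jb\lambda^{6-m}
\int_\R\jb{\tau-t}^{-\beta}\jb t^{-\beta}dt .
\]
The last integral is $O(\jb\tau^{-\beta})$. Hence $\N_3$ contributes $O(\X^3)$
to the $Z$ norm.

\subsubsection{Quadratic estimates}
Expand both factors in \eqref{N2} dyadically. For each $\lambda$ the resulting
series converges absolutely in $L^2$, by Lemma \ref{low}. It remains to prove
that
\[
\sum_{\lambda,\mu,\nu}\jb\lambda\Big[\int_0^{t_1}Q_t(f,f)\,dt\Big]\lesssim\X^2,
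\]
where the sum is over \eqref{range}. We use the identity \eqref{NF}.

\emph{The boundary terms.} Let $f=f(t)$ with $t\in\{0,t_1\}$. We know that
$[f_\mu],[f_\nu]\le\X$ and that $c(\mu),c(\nu)\le\mu$. Hence \eqref{Q2} and
Lemma \ref{low} give, for every $\sigma\in\R$,
\[
[Q_{t-\sigma}(f,f)]\lesssim
\X^2\lambda^{3/2}\jb\mu^7\mu\min\big(c(\mu),c(\nu)\big).
\]
Since $\int|k(\omega\sigma)|\,d\sigma\lesssim\omega^{-1}$, it follows that
\[
\jb\lambda[B_t(f,f)]\lesssim
\X^2\lambda^{1/2}\jb\mu^{12}\,\nu^{-1}\min\big(c(\mu),\nu^\beta\big).
\]
We sum over $\lambda\le8\mu$, and then over $\nu$, splitting at
$\nu^\beta=c(\mu)$. The total is at most a constant times
\[
\X^2\sum_\mu\mu^{1/2}\jb\mu^{12}c(\mu)^{\delta/\beta}
=\X^2\sum_\mu\mu^{1/2+\delta}\jb\mu^{12-m\delta/\beta}\lesssim\X^2,
\]
because $m\delta/\beta>13$.

\emph{The time integrals.} For $\lambda'\in\{\mu,\nu\}$, we claim that
\begin{equation}\label{conv}
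\iint_{\R^2}\jb{\tau-t+\sigma}^{-\beta}\,|k(\omega\sigma)|\,
\Gamma(\lambda',t)\,d\sigma\,dt
\lesssim\jb\tau^{-\beta}\omega^{-\beta}(\lambda')^\delta .
\end{equation}
Indeed, one of $|\tau-t+\sigma|$, $|\sigma|$, $|t|$ is at least $|\tau|/3$. In
each of these three regions, bound the corresponding factor pointwise and
integrate the other two. Using \eqref{Gamma} and
$|k(\omega\sigma)|\lesssim\omega^{-\beta}\jb\sigma^{-\beta}$, we obtain
\[
\jb\tau^{-\beta}\big(\omega^{-1}(\lambda')^\delta
+\omega^{-\beta}(\lambda')^\delta+\omega^{-1}\big).
\]
This proves \eqref{conv}, since $\omega\le\min(1,\lambda')$.

Now insert \eqref{Q1} and Lemma \ref{low} into \eqref{B}. Apply \eqref{conv},
with $\lambda'$ the frequency of the factor $\partial_tf$. The result is
\begin{align*}
\jb\lambda\Big[\int_0^{t_1}
\big(B_t(\partial_tf,f)+B_t(f,\partial_tf)\big)dt\Big]
&\lesssim\X^3\lambda^{3/2}\jb\mu^8\nu^{3/q}\,\omega^{-\beta}c(\mu)c(\nu)\\
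&\lesssim\X^3\lambda^{1/2-\delta}\nu^{3/q}\jb\mu^{14-m}.
\end{align*}
The exponents of $\lambda$ and $\nu$ lie in $(0,\frac12]$, and $m\ge40$. The
sum over \eqref{range} is therefore $O(\X^3)$.
\end{proof}

\subsection{Well-posedness and scattering}
Lemmas \ref{high} and \ref{low} control the $H^s$ norm, and Lemma \ref{Zest}
controls the $Z$ norm. This proves Proposition \ref{boot}.

A unique local solution exists by Subsection \ref{local}. As long as
$\|z\|_{H^s}$ is small, Lemmas \ref{nonlin} and \ref{linear} and the inequality
$\jb\tau\lesssim\jb t\jb{\tau-t}$ give
\[
\|\partial_tf(t)\|_Z\lesssim\jb t^\beta\|z(t)\|_{H^s}^2 .
\]
Together with \eqref{Z0}, this shows that $\Y_T$ is finite and continuous in
$T$, and that $\Y_0\lesssim\X_0^\eps$. If $\X_0^\eps$ is small, Proposition
\ref{boot} and a continuity argument give $\Y_T\lesssim\X_0^\eps$ throughout
the interval of existence. The solution is therefore global. The bound
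\eqref{bound} follows from \eqref{decay} and Lemma \ref{low}, because
$\sum_\lambda\lambda^{-2}c(\lambda)^2<\infty$.

Summing the first estimate of Lemma \ref{low} over $\lambda$ and integrating in
time, we get
\begin{equation}\label{tail}
\|f(t)-f(T)\|_2\lesssim\jb T^{-\delta}\qquad(t\ge T\ge0).
\end{equation}
Thus $f(t)$ converges in $L^2$. Lemmas \ref{high} and \ref{low} also give
\[
\sum_\lambda(\lambda^{-2}+\lambda^{2s})\sup_{t\ge0}\|f_\lambda(t)\|_2^2<\infty .
\]
By dominated convergence in $\lambda$, the profile converges in
$\dot H^{-1}\cap H^s$. Theorems \ref{thm1} and \ref{thm2} are proved. \qed

\section{Proof of Theorem \ref{thm3}}

Let $\tilde a=a^\eps-a^0$, $\tilde u=u^\eps-u^0$ and
$D^2=\|\tilde a\|_2^2+\|\tilde u\|_{H^1}^2$. We show below that
\begin{equation}\label{D}
D(t)\lesssim D(0)+\eps t .
\end{equation}
The operator $U_0^{-1}=\jb\Lambda$ maps $H^1$ to $L^2$. Differentiation in
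$\eps$ gives
\[
|U_\eps^{-1}(r)-U_0^{-1}(r)|\le\eps\jb r^3,\qquad
|e^{itH_\eps(r)}-e^{itH_0(r)}|\le\eps t\jb r^2 .
\]
From \eqref{D} and the uniform $H^s$ bounds we deduce
\begin{equation}\label{finite}
\|f^\eps(t)-f^0(t)\|_2
+\|e^{itH_\eps}(a^\eps,v^\eps)-e^{itH_0}(a^0,v^0)\|_2
\lesssim D(0)+\eps\jb t .
\end{equation}
We use this for $t\le T$, and apply \eqref{tail} to both profiles for $t\ge T$.
Then
\[
\sup_{t\ge0}\|f^\eps(t)-f^0(t)\|_2\lesssim D(0)+\eps\jb T+\jb T^{-\delta},
\]
and the choice $T=\eps^{-1/\beta}$ gives \eqref{rate}. If the data converge in
$L^2$, then $D(0)\to0$, since they are bounded in $H^s$. Interpolating
\eqref{rate} and \eqref{finite} with \eqref{bound} proves both convergence
statements.

\subsection{Control of the local energy}
It remains to prove \eqref{D}. By \eqref{au},
\begin{align*}
(\partial_t+u^\eps\cdot\nabla)\tilde a+\dv\tilde u
&=-\tilde a\dv u^\eps-\dv(a^0\tilde u),\\
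(\partial_t+u^\eps\cdot\nabla)\tilde u+\nabla J\tilde a
&=-\tilde u\cdot\nabla u^0+\nabla J\big(E(\phi^\eps)-E(\phi^0)\big)
-\eps\nabla h(a^\eps).
\end{align*}
Take the inner product with $(\tilde a,\tilde u)$ in $L^2\times H^1$. The
linear terms cancel, because
$(\nabla J\tilde a,\tilde u)_{H^1}=(\nabla\tilde a,\tilde u)_{L^2}$. After an
integration by parts, the transport terms are
$O(\|\nabla u^\eps\|_\infty D^2)$.

Since $U_0$ has size $\jb\lambda^{-1}$, \eqref{decay} gives
$\|u^0\|_{W^{2,\infty}}\lesssim\jb t^{-\beta}$. By \eqref{phi} and
\eqref{decay},
$\|E(\phi^\eps)-E(\phi^0)\|_2\lesssim\jb t^{-\beta}\|\tilde a\|_2$. The
right-hand sides are therefore $O(\jb t^{-\beta}D+\eps)$ in $L^2\times H^1$,
and
\[
\frac d{dt}D^2\lesssim\jb t^{-\beta}D^2+\eps D .
\]
Gronwall's inequality gives \eqref{D}, which completes the proof of Theorem
\ref{thm3}. \qed

\section{Appendix}

\subsection{Littlewood--Paley theory and oscillatory integrals}
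Let $\chi$ be a smooth function on $[0,\infty)$ with $0\le\chi\le1$, equal to
$1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We set
$\dd_\lambda=\chi(\Lambda/\lambda)-\chi(2\Lambda/\lambda)$. For
$1\le\ell_1\le\ell_2\le\infty$ and integers $j\ge0$, Bernstein's inequalities
\cite[Chapter 2]{BCD} state that
\[
\|g_\lambda\|_{\ell_2}\lesssim
\lambda^{3/\ell_1-3/\ell_2}\|g_\lambda\|_{\ell_1},\qquad
\|g_\lambda\|_{\ell_1}\lesssim\jb\lambda^{-j}\|g\|_{W^{j,\ell_1}} .
\]
If $M$ has size $A(\lambda)$, then scaling and integration by parts show that
the kernel $K$ of $M\dd_\lambda$ satisfies
\begin{equation}\label{kernel}
\int(1+\lambda|x|)|K(x)|\,dx\lesssim A(\lambda).
\end{equation}

We use van der Corput's lemma in the following form
\cite[Chapter VIII, \S1.2]{St}. If $j\ge2$ and $\Phi$ is real and smooth, with
$|\Phi^{(j)}|\ge L>0$ on an interval $I$, then
\begin{equation}\label{vdc}
\Big|\int_Ie^{i\Phi}b\,dr\Big|\le
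C_jL^{-1/j}\big(\|b\|_{L^\infty(I)}+\|b'\|_{L^1(I)}\big).
\end{equation}

\subsection{Product and commutator laws}
For $s>0$ and integers $0\le j\le s$,
\begin{equation}\label{product}
\|bg\|_{H^s}\lesssim\|b\|_\infty\|g\|_{H^s}+\|g\|_\infty\|b\|_{H^s},\qquad
\|bg\|_{W^{j,1}}\lesssim\|b\|_{H^s}\|g\|_{H^s}.
\end{equation}
If $F$ is smooth near $0$, $F(0)=0$ and $\|g\|_\infty$ is small, then
\begin{equation}\label{moser}
\|F(g)\|_{H^s}\lesssim\|g\|_{H^s}.
\end{equation}
The $W^{j,1}$ bound follows from the Leibniz rule and the Cauchy--Schwarz
inequality. For the other two, see \cite[Chapter 2]{BCD}. We include the proof
of the following standard commutator estimate to show how its constant depends
on the multiplier.

\begin{lem}\label{comm}
If $M$ has size $A(\lambda)$ and $b,g\in H^3$, then
\[
\|[M\dd_\lambda,b]\partial_jg\|_2\lesssim A(\lambda)\sum_{\mu\ge\lambda/4}
\big(\|\nabla b\|_\infty\|g_\mu\|_2+\|\nabla g\|_\infty\|b_\mu\|_2\big).
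\]
\end{lem}

\begin{proof}
Write $b=b^\flat+b^\sharp$, with $b^\flat=\chi(8\Lambda/\lambda)b$ and
$b^\sharp=\sum_{\mu\ge\lambda/4}b_\mu$. By \eqref{kernel}, each of the two
terms of $[M\dd_\lambda,b^\sharp]\partial_jg$ has $L^2$ norm
$O(A(\lambda)\|b^\sharp\|_2\|\nabla g\|_\infty)$. In
$[M\dd_\lambda,b^\flat]\partial_jg$, the frequency supports allow us to replace
$g$ by $\tilde g=\sum_{\lambda/4\le\mu\le4\lambda}g_\mu$. This commutator
equals
\[
\int K(y)\big(b^\flat(x-y)-b^\flat(x)\big)\,\partial_j\tilde g(x-y)\,dy .
\]
By \eqref{kernel}, its $L^2$ norm is at most
\[
CA(\lambda)\lambda^{-1}\|\nabla b\|_\infty\|\nabla\tilde g\|_2
\lesssim A(\lambda)\|\nabla b\|_\infty\|\tilde g\|_2 .\qedhere
\]
\end{proof}

\subsection{Local existence}\label{local}
Fix $\eps\in[0,\eps_*]$, and let $(a_0,v_0)$ lie in a small ball of $H^s$,
whose radius does not depend on $\eps$. Then \eqref{au} has a unique solution
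with
\[
(a,v)\in C([0,T_\eps];H^s)\cap C^1([0,T_\eps];H^{s-1}),
\]
where $T_\eps>0$ is the same for all data in the ball. We do not need $T_\eps$
to be uniform in $\eps$.

For $\eps=0$, this is the local theory in $H^s\times H^{s+1}$ of
\cite[Theorem 1]{LLS}. For $\eps>0$, the operator $U$ is an isomorphism of
$H^s$. In the variable $b=\int_0^a\sqrt{\eps h'(y)/(1+y)}\,dy$, the system is
symmetric hyperbolic:
\[
(\partial_t+u\cdot\nabla)b+\sqrt{\eps P'(n)}\,\dv u=0,\qquad
(\partial_t+u\cdot\nabla)u+\sqrt{\eps P'(n)}\,\nabla b=-\nabla\phi .
\]
By \eqref{phi}, the source term $\nabla\phi=\nabla J(a-E(\phi))$ is bounded in
$H^s$ and Lipschitz in $L^2$ as long as $a$ is small in $H^s$. The assertion is
then Kato's local existence theorem \cite{K1,K2}.

\end{document}
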